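\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\fillvol}{\operatorname{Fillvol}}
\newcommand{\haus}{\mathcal H}
\newcommand{\mass}{\mathbf M}
\newcommand{\Nc}{\mathbf N}
\newcommand{\Ic}{\mathbf I}
\newcommand{\Fl}{\mathbf F}
\newcommand{\cC}{\mathcal C}
\newcommand{\rstr}{\mathbin{\llcorner}}

\begin{document}

\title[The Morrey--Sobolev inequality for cochains]{A short proof of the Morrey--Sobolev inequality for weakly differentiable cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q15, 46E35, 53C65}

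\begin{abstract}
The purpose of this note is to give a short proof of the H\"older estimates of Rajala and Wenger for cochains with $p$-integrable upper gradient in a Lie group $G$ with a left-invariant Finsler metric. We fill a cycle by a capped cylinder in $[0,r]\times G$ and project this filling to $G$ along one-parameter subgroups. Averaging over the direction of projection reduces the problem to H\"older's inequality. We obtain both the filling volume estimate, with its explicit constant and its localization, and the flat norm estimate. Only the basic calculus of currents is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
By the Morrey--Sobolev inequality, a function on $\R^n$ with $p$-integrable gradient, $p>n$, is H\"older continuous with exponent $1-n/p$. For an $m$-form, point values are replaced by integrals over $m$-dimensional chains, and one would like to know how these integrals vary with the chain. If the form and its exterior derivative are bounded, the dependence is Lipschitz in the flat norm \cite{Whitney}. For forms of Sobolev class, integrals over $m$-dimensional balls were estimated by Gol'dshtein, Kuz'minov and Shvedov \cite{GKS}.

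Rajala and Wenger \cite{RW} placed the question in a much more general setting. They extended the upper gradients of Heinonen and Koskela \cite{HK} from functions to cochains, that is, to subadditive functionals on the metric currents of Ambrosio and Kirchheim \cite{AK}. Their main results are H\"older estimates for cochains in Lie groups. We give a simpler proof of these estimates.

\subsection{Continuity of cochains in Lie groups}
Throughout, $G$ is a connected Lie group of dimension $n$ with a left-invariant Finsler metric, and $0\le m\le n-1$. Let $\Ic_m^0(G)$ be the group of integral $m$-cycles in $G$. A \emph{filling} of $T\in\Ic^0_m(G)$ is an integral current $S$ with $\partial S=T$, and $\fillvol(T)$ is the infimum of the masses of all fillings. A Borel function $g\ge0$ is an upper gradient of a cochain $\omega$ on $\Ic_m^0(G)$ if $|\omega(T)|\le\int g\,d\|S\|$ whenever $S$ fills $T$. In its simplest form, the main result of \cite{RW} reads as follows.

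\begin{theorem}\label{thm:simple}
Let $A\ge1$, $\alpha\in[0,m]$ and $p>n-\alpha$. Suppose that $T\in\Ic_m^0(G)$ satisfies $\|T\|(B(z,r))\le Ar^\alpha$ for all $z\in G$ and $r>0$, and that $\fillvol(T)\le1$ or $G$ is a normed space. Then every cochain $\omega$ on $\Ic_m^0(G)$ with upper gradient $g\in L^p(G)$ satisfies
$$
|\omega(T)|\le C'\,\fillvol(T)^{1-\frac{n}{p+\alpha}}\,\|g\|_p,
$$
with $C'$ depending only on $\mass(T)$, $A$, $\alpha$, $p$, $G$ and the metric.
\end{theorem}

The full statement is Theorem~\ref{thm:fill}. It has a weaker growth hypothesis and an explicit constant, and it involves $g$ only near the support of $T$. Theorem~\ref{thm:flat} is its counterpart for currents with boundary.

\subsection{The method and earlier work}
The proof in \cite{RW} compares $|\omega(T)|$ with the mean value of $|\omega|$ over the translates of $T$. Petit, Rajala and Wenger \cite{PRW} use the same averages for polyhedral chains in $\R^n$, where they have an easier proof that the averages exist. We know of no other approach to the theorems.

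Our proof looks for a filling of $T$ on which $g$ has a small integral. If $V$ is any filling of $T$, then the capped cylinder
$$
W=[r]\times V-[0,r]\times T
$$
fills $[0]\times T$ in $[0,r]\times G$. For $v$ in the Lie algebra, the map $\psi_v(t,z)=z\exp(tv)$ is the identity at height $0$, so it projects $W$ to a filling of $T$. The mean of $g\circ\psi_v(t,z)$ over $|v|\le1$ is controlled by the mean of $g$ over $B(z,t)$, and H\"older's inequality does the rest. This removes three parts of the original argument.
\begin{enumerate}
\item We integrate only the Borel function $g$, never the cochain. Hence we do not need the Sobolev regularity of $|\omega|$ along translates \cite[Lemma 4.14]{RW}, which rests on the measurability theorem of \cite{JJRRS} and on the theory of Newtonian spaces \cite{Shan}.
\item The parameter $t$ enters through a linear scaling of the Lie algebra. The controlled families of curves of \cite[Section 4.2]{RW} and their Jacobian estimates are therefore unnecessary.
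\item To localize the estimate, \cite{RW} imports isoperimetric inequalities and support bounds for almost minimal fillings from \cite{W07}, and treats $m=0$ by a structure result for $1$-currents. We replace these by one elementary induction, Lemma~\ref{lem:small}, which is needed only for Theorem~\ref{thm:fill}.
\end{enumerate}

Several ingredients are borrowed. Translating $T$ and then optimizing a radius is the idea of \cite{RW}, and for $m=0$ it is the classical proof of Morrey's inequality. The closest precedent for our argument is \cite[Proposition 4.18]{RW}: up to the choice of paths, the fillings $\psi_{v\#}W$ are used there to show that a cycle has positive capacity. The slicing step in Corollary~\ref{cor:local} follows \cite[Proposition 4.15]{RW}. The weight in Lemma~\ref{lem:average} is a standard device for averaging operators, compare \cite{Aldaz}.

Lemma~\ref{lem:small} is a known form of the isoperimetric inequality, see \cite{FF}, \cite{Gromov} and \cite[Section 5]{W07}. We prove it by the scheme of Gromov and Wenger \cite{Gromov,W05,W08}, in which one cuts off pieces, closes them up, cones and repeats. Here all cuts can be made at a single scale, using a partition like the one in \cite{DPH}. This avoids the density bounds, the Vitali covering argument and the variational principle of \cite{W05}.

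\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects definitions and the standard facts that we use. The two main theorems are stated in Section~\ref{sec:statements}. Section~\ref{sec:integral} contains the averaging argument and Section~\ref{sec:fillings} the construction of local fillings. The theorems are deduced in Section~\ref{sec:proofs}. No result of \cite{RW} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $d$ for the distance on $G$, $B(z,r)$ for closed balls, and $N(X,r)$ for the closed $r$-neighborhood of a set $X$. The norms $\|f\|_p$ and $\|f\|_{p,X}$ are those of $L^p(G)$ and $L^p(X)$ with respect to the Hausdorff measure $\haus^n$. All exponents and radii are finite. The letter $C\ge1$ denotes constants that depend only on $G$ and its metric and may change from line to line.

Let $D$ be the closed unit ball of the Lie algebra $\mathfrak g=T_eG$, and let $dv$ be Lebesgue measure normalized so that $D$ has measure $1$. Choose $r_0>0$ such that $\exp$ is biLipschitz on a ball in $\mathfrak g$, centered at $0$ and of radius at least $r_0$, whose image contains $B(e,r_0)$. If $G$ is a normed space, we take $r_0=\infty$. Put $\kappa=\min\{1,r_0\}$ and
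$$
\psi_v(t,z)=z\exp(tv),\qquad v\in D.
$$

The curve $t\mapsto\psi_v(t,z)$ has speed $|v|\le1$, and right multiplication by $x$ is $\|\operatorname{Ad}_{x^{-1}}\|$-Lipschitz. Hence \emph{$\psi_v$ is $C$-Lipschitz on $[0,r]\times G$ for all $v\in D$ and $r\le r_0$}. For $0<t\le r_0$, the map $w\mapsto z\exp w$ is a $C$-biLipschitz embedding of $tD$ into $B(z,t)$. The substitution $w=tv$ thus gives
\begin{equation}\label{eq:exp}
f_t(z):=\int_D f(z\exp(tv))\,dv\le Ct^{-n}\int_{B(z,t)}f\,d\haus^n
\end{equation}
for every Borel function $f\colon G\to[0,\infty]$.

\subsection{Currents}
We denote by $\Nc_k(G)$ and $\Ic_k(G)$ the groups of normal and of integral $k$-currents in the sense of \cite{AK}. A current $S$ has mass measure $\|S\|$, mass $\mass(S)$ and support $\spt S$. A $0$-current $Z$ is called a cycle if $Z(1)=0$, and terms containing the boundary of a $0$-current are to be omitted. A non-zero integral $0$-current has mass at least $1$. We use the following facts.

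\smallskip
\emph{Push-forwards and sums} \cite[Sections 2--4 and Theorem 8.6]{AK}. Normal and integral currents are preserved by $\partial$ and by push-forward under a Lipschitz map $\varphi$. The two operations commute, and for a $k$-current $S$,
\begin{equation}\label{eq:push}
\|\varphi_\#S\|\le\Lip(\varphi)^k\,\varphi_\#\|S\|.
\end{equation}
A series of integral currents with summable masses converges to an integer rectifiable current. Its boundary may be computed termwise, and the sum is integral if this boundary has finite mass.

\smallskip
\emph{Slices} \cite[Theorems 5.6 and 5.7]{AK}. Let $S$ be a normal (integral) $k$-current, $k\ge1$, and let $u$ be $1$-Lipschitz. For almost every $t$, the restriction $S\rstr\{u\le t\}$ and the slice
$$
\langle S,u,t\rangle=\partial(S\rstr\{u\le t\})-(\partial S)\rstr\{u\le t\}
$$
are normal (integral), and the slice is supported in $\{u=t\}$. For Borel sets $X$,
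\begin{equation}\label{eq:slice}
\int_\R\|\langle S,u,t\rangle\|(X)\,dt\le\|S\|(X).
\end{equation}

\smallskip
\emph{Cylinders} \cite[Section 10]{AK}, \cite[Section 2.2]{W05}. Let $Q$ be a normal (integral) $k$-current, and let $[t]\times Q$ be its push-forward under $z\mapsto(t,z)$. The product $[0,r]\times Q$ is a normal (integral) $(k+1)$-current in $[0,r]\times G$, and
\begin{gather}
\partial([0,r]\times Q)=[r]\times Q-[0]\times Q-[0,r]\times\partial Q,\label{eq:cylbdry}\\
\|[0,r]\times Q\|\le(k+1)\,\mathcal L^1\times\|Q\|.\label{eq:cylmass}
\end{gather}
The bound \eqref{eq:cylmass} is read off from the definition of $([0,r]\times Q)(f,\pi_0,\dots,\pi_k)$ as the alternating sum of the $k+1$ terms $\int_0^rQ(f\,\partial_t\pi_i,\pi_0,\dots,\widehat{\pi_i},\dots,\pi_k)\,dt$. The references assume that $\spt Q$ is bounded. The general case follows by restricting $Q$ to large balls along which the mass of the slice tends to zero.

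\subsection{Cochains, upper norms, and upper gradients}
The following definitions are from \cite{RW}. Let $\cC_k$ stand either for $\Nc_k(G)$ for all $k$, or for $\Ic_k(G)$ for all $k$. The flat norm of $T\in\cC_m$ is
$$
\Fl(T,\cC)=\inf\{\mass(R)+\mass(V):\ T=R+\partial V,\ R\in\cC_m,\ V\in\cC_{m+1}\}.
$$
It is at most $\mass(T)$. Both $\Fl(T,\cC)$ and $\fillvol(T)$ are positive when $T\ne0$, because $R+\partial V$ tends weakly to zero as $\mass(R)+\mass(V)\to0$.

A \emph{cochain} on a subgroup of $\cC_m$ is a function $\omega$ with values in $[-\infty,\infty]$ such that $\omega(0)=0$ and $|\omega(T)|\le|\omega(T+S)|+|\omega(S)|$ for all $T,S$. It follows that $|\omega|$ is even and subadditive. Borel functions $h,g\colon G\to[0,\infty]$ are an \emph{upper norm} and an \emph{upper gradient} of $\omega$ if, respectively,
$$
|\omega(R)|\le\int h\,d\|R\|\qquad\text{and}\qquad|\omega(\partial S)|\le\int g\,d\|S\|
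$$
for all $R$ in the domain of $\omega$ and all $S\in\cC_{m+1}$ with $\partial S$ in that domain. The infimum of $\|h\|_q+\|g\|_p$ over all such pairs is denoted by $\|\omega\|_{q,p}$.

\section{Cochains in Lie groups}

\subsection{Statement of the H\"older estimates}\label{sec:statements}
Let $p>1$. We say that a current $Q$ has \emph{$(p,\alpha,A)$-growth} if
$$
\int_G\|Q\|(B(z,r))^{\frac1{p-1}}\,d\|Q\|(z)\le(Ar^\alpha)^{\frac1{p-1}}\,\mass(Q)\qquad\text{for all }r>0.
$$
This holds in particular if $\|Q\|(B(z,r))\le Ar^\alpha$ for all $z$ and $r$. In both theorems below, $E$ depends only on $G$ and its metric. The first is \cite[Theorem 4.1]{RW}. Note that its hypotheses force $p>1$.

\begin{theorem}\label{thm:fill}
Let $A\ge1$, $\alpha\in[0,m]$ and $p>n-\alpha$, and let $T\in\Ic_m^0(G)$ be a non-zero cycle with $(p,\alpha,A)$-growth. Assume that $\fillvol(T)\le1$ or that $G$ is a normed space. If $g$ is an upper gradient of a cochain $\omega$ on $\Ic_m^0(G)$, then
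$$
|\omega(T)|\le E\Big(1+\frac p{p+\alpha-n}\Big)\big[A\mass(T)^{p-1}\big]^{\frac n{p(p+\alpha)}}\fillvol(T)^{1-\frac n{p+\alpha}}\,\|g\|_{p,N(\spt T,s_0)}.
$$
Here
$$
s_0=E\,\fillvol(T)^{\frac1{m+1}}\big[1+A^{-\frac1{p+\alpha}}\mass(T)^\theta\big],
$$
with $\theta=(1-\alpha/m)/(p+\alpha)$ for $m\ge1$ and $\theta=(1-p)/p$ for $m=0$.
\end{theorem}

The proof shows that the bracket in $s_0$ can be omitted when $\fillvol(T)\le1$.

\begin{theorem}\label{thm:flat}
Let $A,B>0$, $\alpha,\beta\in[0,n]$, $p>\max\{1,n-\alpha\}$ and $q>\max\{1,n-\beta\}$. Put
$$
\gamma=\max\Big\{\frac{n-\alpha}p,\frac{n-\beta}q\Big\},\qquad\delta=\max\Big\{\frac\alpha p,\frac\beta q\Big\}.
$$
Suppose that $T\in\cC_m$ has $(p,\alpha,A)$-growth and that $\partial T$ has $(q,\beta,B)$-growth. Then every cochain $\omega$ on $\cC_m$ with $\|\omega\|_{q,p}<\infty$ satisfies
$$
|\omega(T)|\le E\,\frac{2+A^{1/p}+B^{1/q}}{1-\gamma}\big(1+\mass(T)+\mass(\partial T)\big)^{\frac{\gamma+\delta}{1+\delta}}\,\Fl(T,\cC)^{1-\frac{\gamma+\delta}{1+\delta}}\,\|\omega\|_{q,p}.
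$$
\end{theorem}

This implies \cite[Theorem 4.3]{RW}, where the right-hand side contains an additional non-negative term.

\subsection{Integral estimates}\label{sec:integral}
We begin with a bound for the averages $f_t$ defined in \eqref{eq:exp}.

\begin{lemma}\label{lem:average}
Let $p>1$ and $0<t\le r_0$. For every finite Borel measure $\mu$ and every Borel function $f\ge0$ on $G$,
$$
\int f_t\,d\mu\le Ct^{-n/p}\,\|f\|_{p,N(\spt\mu,t)}\Big(\int\mu(B(z,2t))^{\frac1{p-1}}\,d\mu(z)\Big)^{1-\frac1p}.
$$
\end{lemma}

\begin{proof}
The weight $w(z)=\mu(B(z,2t))$ is positive $\mu$-almost everywhere, and $w\ge\mu(B(y,t))$ on $B(y,t)$. So $\int_{B(y,t)}w^{-1}d\mu$ is at most $1$ for every $y$, and it vanishes unless $y\in N(\spt\mu,t)$. By Jensen's inequality, \eqref{eq:exp} applied to $f^p$, and Tonelli's theorem,
$$
\int\frac{(f_t)^p}{w}\,d\mu\le Ct^{-n}\int_Gf(y)^p\int_{B(y,t)}\frac{d\mu}{w}\,d\haus^n(y)\le Ct^{-n}\|f\|_{p,N(\spt\mu,t)}^p.
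$$
Now apply H\"older's inequality to the product $f_t=(f_tw^{-1/p})\,w^{1/p}$.
\end{proof}

\begin{proposition}\label{prop:cylinder}
Let $0\le k\le n$, $P\in\Nc_k(G)$ and $Q\in\Nc_{k-1}(G)$, with $Q=0$ if $k=0$. Suppose that $Q$ has $(p,\alpha,A)$-growth, where $\alpha\in[0,n]$ and $p>\max\{1,n-\alpha\}$. Let $0<r\le r_0$ and $W=[r]\times P-[0,r]\times Q$. Then for every Borel function $f\ge0$,
\begin{multline*}
\int_D\int f\circ\psi_v\,d\|W\|\,dv\\
\le Cr^{-\frac np}\Big(\mass(P)+\frac{p\,A^{1/p}}{p+\alpha-n}\,\mass(Q)^{1-\frac1p}\,r^{1+\frac\alpha p}\Big)\|f\|_{p,N(\spt P\cup\spt Q,r)}.
\end{multline*}
\end{proposition}

\begin{proof}
By \eqref{eq:cylmass} and Tonelli's theorem, the left-hand side is at most
$$
\int f_r\,d\|P\|+k\int_0^r\int f_t\,d\|Q\|\,dt.
$$
Apply Lemma~\ref{lem:average} to both terms. For $\mu=\|P\|$, the last factor in the lemma is at most $\mass(P)$. For $\mu=\|Q\|$, it is at most $A^{1/p}(2t)^{\alpha/p}\mass(Q)^{1-1/p}$. It remains to note that $2^{\alpha/p}\le2^n$ and $\int_0^rt^{(\alpha-n)/p}\,dt=\frac p{p+\alpha-n}\,r^{1+(\alpha-n)/p}$.
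\end{proof}

\begin{corollary}\label{cor:cycle}
Let $T$, $\omega$ and $g$ be as in Theorem~\ref{thm:fill}. For every filling $V$ of $T$ and every $0<r\le r_0$,
$$
|\omega(T)|\le Cr^{-\frac np}\Big(\mass(V)+\frac{p\,A^{1/p}}{p+\alpha-n}\,\mass(T)^{1-\frac1p}\,r^{1+\frac\alpha p}\Big)\|g\|_{p,N(\spt V,r)}.
$$
\end{corollary}

\begin{proof}
By \eqref{eq:cylbdry}, the integral current $W=[r]\times V-[0,r]\times T$ has boundary $[0]\times T$. Hence $\psi_{v\#}W$ is a filling of $T$ for every $v\in D$, and \eqref{eq:push} gives
$$
|\omega(T)|\le\int g\,d\|\psi_{v\#}W\|\le C\int g\circ\psi_v\,d\|W\|.
$$
Integrate over $v\in D$ and use Proposition~\ref{prop:cylinder}, noting that $\spt T\subset\spt V$.
\end{proof}

\subsection{Fillings that stay near a cycle}\label{sec:fillings}
For Theorem~\ref{thm:fill} we need a filling of small mass that is supported near $T$. We use two consequences of the choice of $r_0$, valid for $0<t\le r_0$.

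First, a ball of radius $t$ is $C$-biLipschitz to a subset of $\mathfrak g$. So it contains at most $K$ points with mutual distances greater than $t/2$, where $K\ge1$ depends only on $G$ and the metric.

Second, an integral $k$-cycle $Z$ supported in $B(x,t)$, with $k\ge1$, has a filling of mass at most $Ct\,\mass(Z)$ supported in $B(x,Ct)$. This is the \emph{cone} over $Z$, obtained by pushing $[0,t]\times Z$ forward under the $C$-Lipschitz map
$$
[0,t]\times B(x,t)\to B(x,Ct),\qquad(\tau,z)\mapsto x\exp\big(\tfrac\tau t\exp^{-1}(x^{-1}z)\big).
$$

\begin{lemma}\label{lem:small}
For $0\le k\le n-1$ there is $c_k\in(0,1)$, depending only on $G$ and the metric, such that the following holds. If $0<s\le r_0$ and $Z\in\Ic_k^0(G)$ has $\mass(Z)\le c_ks^k$, then $Z$ has a filling of mass at most $s\,\mass(Z)$ supported in $N(\spt Z,s)$.
\end{lemma}

\begin{proof}
We use induction on $k$. The choice $c_0=1/2$ forces $Z=0$. Let $k\ge1$, put $\varepsilon=2^{-k}/(2K)$ and $c=c_{k-1}\varepsilon^{k-1}/(2K)$, and suppose that $\mass(Z)\le c\sigma^k$ for some $0<\sigma\le r_0/3$.

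Let $x_1,x_2,\dots$ be a maximal family of points of $\spt Z$ with mutual distances greater than $\sigma$. No point of $G$ lies in more than $K$ of the balls $B_i=B(x_i,2\sigma)$. For $t\in(\sigma,2\sigma)$, let $Z_i$ be the restriction of $Z$ to $B(x_i,t)\setminus\bigcup_{j<i}B(x_j,t)$. These sets are disjoint and cover $\spt Z$, so $Z=\sum Z_i$ and $\mass(Z)=\sum\mass(Z_i)$.

Put $u_i=\dist(\cdot,\{x_1,\dots,x_i\})$. For almost every $t$, each $Z_i$ is integral and
$$
\partial Z_i=\langle Z,u_i,t\rangle-\langle Z,u_{i-1},t\rangle,
$$
where the last term is absent for $i=1$. Since $\partial Z_i$ is supported in $B_i$, \eqref{eq:slice} gives $\int_\sigma^{2\sigma}\mass(\partial Z_i)\,dt\le2\|Z\|(B_i)$. Summing over $i$, we can therefore fix $t$ such that
$$
\sum_i\mass(\partial Z_i)\le2K\,\mass(Z)/\sigma\le c_{k-1}(\varepsilon\sigma)^{k-1}.
$$

By the induction hypothesis at scale $\varepsilon\sigma$, the cycles $\partial Z_i$ have fillings $Z_i'$ supported in $B(x_i,3\sigma)$ with
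$$
\sum_i\mass(Z_i')\le\varepsilon\sigma\sum_i\mass(\partial Z_i)\le2^{-k}\mass(Z).
$$
Let $Y_i$ be the cone over the cycle $Z_i-Z_i'$, which is supported in $B(x_i,3\sigma)$. Then $Z'=\sum Z_i'$ is an integral cycle, $Y=\sum Y_i$ is an integral current, and
$$
Z=Z'+\partial Y,\qquad\mass(Z')\le2^{-k}\mass(Z),\qquad\mass(Y)\le C_1\sigma\,\mass(Z).
$$
Moreover, $Y$ and $Z'$ are supported in $N(\spt Z,C_1\sigma)$. Here $C_1\ge3$ depends only on $G$ and the metric.

As $\mass(Z')\le c(\sigma/2)^k$, we can repeat the construction with $Z'$ and $\sigma/2$, and so on. The remainders tend to zero in mass. The sum of the successive currents $Y$ is thus a filling of $Z$ of mass at most $2C_1\sigma\,\mass(Z)$, supported in $N(\spt Z,2C_1\sigma)$. The lemma follows with $\sigma=s/(2C_1)$ and $c_k=c\,(2C_1)^{-k}$.
\end{proof}

In a normed space every integral $m$-cycle has finite filling volume. For $m\ge1$ this follows from the lemma with $s$ large, and for $m=0$ one uses segments.

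\begin{corollary}\label{cor:local}
Let $T\in\Ic_m^0(G)$ be non-zero and $s=\fillvol(T)^{1/(m+1)}$. Assume that $s\le1$ or that $G$ is a normed space. Then $\mass(T)\ge a\,s^m$, where $a=c_m\kappa^m<1$, and $T$ has a filling $V$ with
$$
\mass(V)\le3\fillvol(T)\qquad\text{and}\qquad\spt V\subset N(\spt T,Cs).
$$
\end{corollary}

\begin{proof}
Since $\kappa s\le r_0$, Lemma~\ref{lem:small} applies at scale $\kappa s$. It shows that every integral $m$-cycle of mass at most $as^m$ has a filling of mass less than $s^{m+1}$ in the $s$-neighborhood of its support. As $T$ has no filling of mass less than $s^{m+1}$, we get $\mass(T)>as^m$.

Let $U$ be a filling of $T$ with $\mass(U)<2s^{m+1}$, and let $u=\dist(\cdot,\spt T)$. By \eqref{eq:slice} there is $t\in(0,2s/a)$ for which $U\rstr\{u\le t\}$ is integral and $\langle U,u,t\rangle=\partial(U\rstr\{u\le t\})-T$ is an integral cycle of mass at most $as^m$. Let $Y$ fill this cycle as above, and put $V=U\rstr\{u\le t\}-Y$. Then $\partial V=T$, $\mass(V)\le3s^{m+1}$ and $\spt V\subset\{u\le t+s\}$.
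\end{proof}

\subsection{Proofs of the theorems}\label{sec:proofs}
It remains to choose the height $r$ of the cylinder. Since $\omega(0)=0$, we may assume throughout that $T\ne0$.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Apply Corollary~\ref{cor:cycle} with $r=\kappa\fillvol(T)^{p/(p+\alpha)}\le r_0$ and any filling of mass at most $2\fillvol(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fill}]
Write $F=\fillvol(T)=s^{m+1}$ and $M=\mass(T)$, and take $a$ and $V$ from Corollary~\ref{cor:local}. Define $\rho>0$ by $A^{1/p}M^{1-1/p}\rho^{1+\alpha/p}=F$, that is,
\begin{equation}\label{eq:rho}
(\rho/s)^{p+\alpha}=A^{-1}s^{mp-\alpha}M^{1-p}.
\end{equation}
If $F\le1$, then $M\ge as^m$, $A\ge1$ and $\alpha\le m$ show that the right-hand side is at most $a^{1-p}s^{m-\alpha}\le a^{-(p+\alpha)}$. Hence $\rho\le s/a\le1/a$ in this case. Since $r_0=\infty$ for normed spaces, $r=a\kappa\rho$ always satisfies $r\le r_0$.

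We have $r\le\rho$ and $r^{-n/p}\le(a\kappa)^{-n}\rho^{-n/p}$, so Corollary~\ref{cor:cycle} yields
$$
|\omega(T)|\le C\Big(1+\frac p{p+\alpha-n}\Big)F\rho^{-n/p}\,\|g\|_{p,N(\spt T,Cs+\rho)}.
$$
By the definition of $\rho$,
$$
F\rho^{-n/p}=\big[AM^{p-1}\big]^{\frac n{p(p+\alpha)}}F^{1-\frac n{p+\alpha}}.
$$

Finally, $Cs+\rho\le s_0$ for a suitable $E$, because $\rho\le a^{-1}sA^{-1/(p+\alpha)}M^\theta$. For $m=0$ this is immediate from \eqref{eq:rho}, as $\alpha=0$. For $m\ge1$ it follows on inserting $s^{mp-\alpha}\le(M/a)^{p-\alpha/m}$ into \eqref{eq:rho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Write $F=\Fl(T,\cC)$ and $\nu=1+\mass(T)+\mass(\partial T)$. Put $\eta=(F/\nu)^{1/(1+\delta)}\le1$ and $r=\kappa\eta$. Choose $R\in\cC_m$ and $V\in\cC_{m+1}$ with $T=R+\partial V$ and $\mass(R)+\mass(V)\le2F$. We now use two capped cylinders,
$$
W=[r]\times V-[0,r]\times T,\qquad W'=[r]\times R-[0,r]\times\partial T.
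$$
By \eqref{eq:cylbdry}, $[0]\times T=W'+\partial W$. Hence $T=\psi_{v\#}W'+\partial\psi_{v\#}W$ for every $v\in D$, with $\psi_{v\#}W'\in\cC_m$ and $\psi_{v\#}W\in\cC_{m+1}$. If $h$ is an upper norm and $g$ an upper gradient of $\omega$, then subadditivity and \eqref{eq:push} give
$$
|\omega(T)|\le C\int h\circ\psi_v\,d\|W'\|+C\int g\circ\psi_v\,d\|W\|.
$$

Integrate over $v\in D$ and apply Proposition~\ref{prop:cylinder} to both terms. The numbers $(n-\alpha)/p$ and $(n-\beta)/q$ are at most $\gamma<1$, and $n/p$ and $n/q$ are at most $\min\{n,\gamma+\delta\}$. Therefore
$$
|\omega(T)|\le C\Big(F\eta^{-\gamma-\delta}+\frac{A^{1/p}+B^{1/q}}{1-\gamma}\,\nu\,\eta^{1-\gamma}\Big)\big(\|h\|_q+\|g\|_p\big).
$$
By the choice of $\eta$,
$$
F\eta^{-\gamma-\delta}=\nu\,\eta^{1-\gamma}=\nu^{\frac{\gamma+\delta}{1+\delta}}F^{1-\frac{\gamma+\delta}{1+\delta}}.
$$
Since $\gamma\ge0$, taking the infimum over $h$ and $g$ proves the theorem.
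\end{proof}

\end{document}
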